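# NONLINEAR FILTERS WITHOUT MIXING: A POLYNOMIAL-TIME TEST OF STABILITY, AND BLACKWELL'S CONJECTURE FOR ALMOST EVERY SIGNAL

Claude

*Autonomous unpublished manuscript*

The filter of a finite Markov chain may remember its initial condition forever, even when the chain itself is ergodic. We give a necessary and sufficient condition for forgetting which consists of one linear program per state. It applies to every finite-state model, and it decides Blackwell's unique ergodicity problem in polynomial time. We then prove that mixing conditions are generically unnecessary. For any observation channel and any pattern of zeros compatible with ergodicity, almost every transition matrix has an exponentially stable filter. If the pattern contains a permutation, one null set serves all channels. Deciding whether a given signal can be destabilized by some channel is NP-hard.

## 1. Introduction and the main results.

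Let $(X_n)_{n\ge0}$ be a Markov chain on $\mathbb S=\{1,\dots,k\}$ with transition matrix $\Lambda=(\lambda_{ij})$. Given this signal, the observations $Y_1,Y_2,\dots$ are independent, and $Y_n$ has density $\gamma(X_{n-1},X_n,\cdot)$ with respect to a $\sigma$-finite measure $\theta$. We call $\gamma$ a *sensor*. It is a *state sensor* if it does not depend on its first argument. The case $Y_n=h(X_n)$ is included.

Measures on $\mathbb S$ are row vectors, functions are column vectors, and $\|\cdot\|$ is the $\ell^1$ norm. With $M(y)=(\lambda_{ij}\gamma(i,j,y))$, the filter started from the prior $\beta$ is

$$\pi_n^\beta=\frac{\beta M(Y_1)\cdots M(Y_n)}{\beta M(Y_1)\cdots M(Y_n)\mathbf 1}.$$

Write $P^\nu$ and $E^\nu$ when the true law of $X_0$ is $\nu$. The filter is *stable* if

$$\lim_{n\to\infty}E^\nu\|\pi_n^\nu-\pi_n^\beta\|=0\qquad\text{whenever }\nu\ll\beta.\tag{1.1}$$

Blackwell [2] conjectured that for an irreducible chain and $Y_n=h(X_n)$ the process $(\pi_n)$ has a unique invariant measure. For irreducible chains this property is equivalent to stability ([6], Theorem 3.1). The conjecture is false, even for aperiodic chains (Kaijser [11]). Two approaches have been used to recover it.

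The first restricts the signal, so that the state sensor can be arbitrary. Positivity of all entries of $\Lambda$ suffices [1, 8]. Chigansky and Liptser [5], whose paper is our starting point, showed that one positive row suffices for an ergodic chain. They asked more generally which signals are stable regardless of the observations.

The second looks at the signal and the sensor together. Van Handel proved stability for ergodic signals with $\gamma>0$ [19], and connected stability with observability and detectability [18]. Kochman and Reeds [15] showed that it suffices for the closed cone generated by the products $M(y_1)\cdots M(y_n)$ to contain a matrix of rank one. Chigansky and van Handel [6] proved that, for irreducible chains, this condition is also necessary. It refers to limits of arbitrarily long products, however, and to our knowledge no algorithm for checking it was known.

Our results concern both approaches. Let the *letters* be the points of the support of the image of $\theta$ under $y\mapsto M(y)$. For a finite observation alphabet these are just the matrices $M(y)$. A *word* is a finite product of letters, the identity being the empty word.

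- States $i$ and $j$ *merge*, written $i\sim j$, if $W_{il}W_{jl}>0$ for some word $W$ and some state $l$. This relation need not be transitive.
- The *observable space* $\mathcal O$ is the span of the vectors $W\mathbf 1$, where $W$ runs over all words. Its annihilator is $\mathcal N=\{x: xf=0\text{ for all }f\in\mathcal O\}$. Two priors give the same law to the observations exactly when their difference lies in $\mathcal N$.
- An *obstruction* is a pair of probability vectors $\mu,\mu'$ such that $\mu-\mu'\in\mathcal N$ and no state charged by $\mu$ merges with a state charged by $\mu'$.

THEOREM 1.1. *For any transition matrix and any sensor, the following are equivalent.*

(a) *The filter is stable.*

(b) *There is no obstruction.*

(c) *For every state $i$ there is $f\in\mathcal O$ such that*

$$f\ge0,\qquad f_i=1,\qquad f_j=0\ \text{ for all }j\not\sim i.\tag{1.2}$$

(d) *There is $c>0$ such that, whenever $\nu\ll\beta$,*

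$$\limsup_{n\to\infty}\frac1n\log\|\pi_n^\nu-\pi_n^\beta\|\le-c\qquad P^\nu\text{-a.s.}$$

*If the observation alphabet is finite and the matrices $M(y)$ are rational, stability can be decided in polynomial time. If in addition $\Lambda$ is irreducible, the least rank of a nonzero matrix in the closed cone generated by the words can be computed in polynomial time.*

REMARK 1.1. Condition (c) combines the two classical mechanisms of forgetting. If every function is observable, take for $f$ the indicator of $i$. If all states merge, take $f=\mathbf 1$. In general, the observations must separate each state from those with which it cannot merge.

REMARK 1.2. A word which does not annihilate an obstruction maps it, after normalization, to another obstruction. Suppose that $\Lambda$ is irreducible with a positive row $i$, and that the sensor is a state sensor. Then $i$ merges with every state, while any obstruction could be moved so as to charge $i$. So there is no obstruction, which recovers the stability statement of [5] for finite chains.

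For a *pattern* $G\subseteq\mathbb S\times\mathbb S$, let $\mathcal T_G$ be the set of stochastic matrices with $\lambda_{ij}>0$ exactly when $(i,j)\in G$. It is a relatively open subset of an affine space, and "almost every" refers to Lebesgue measure on that space. The pattern is *primitive* if the matrices in $\mathcal T_G$ are irreducible and aperiodic.

THEOREM 1.2. *Let $G$ be a primitive pattern.*

(i) *For every state sensor, the filter is stable for almost every $\Lambda\in\mathcal T_G$.*

(ii) *Suppose that $G$ contains the graph of a permutation of $\mathbb S$. Then almost every $\Lambda\in\mathcal T_G$ has a stable filter for all state sensors simultaneously.*

(iii) *Almost every stochastic $k\times k$ matrix has a stable filter for all sensors simultaneously, including those that depend on the transition.*

The set $\mathbb S$ has only finitely many partitions. So (i) implies that, *whatever the primitive pattern, almost every chain satisfies Blackwell's conjecture for every function $h$.* Part (ii) covers, for example, every irreducible pattern with a full diagonal. Such a chain can have as few as two positive entries per row and still be stable regardless of the observations.

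EXAMPLE 1.1. Let $\mathbb S=\mathbb Z/4\mathbb Z$, $\lambda_{ii}=p_i\in(0,1)$ and $\lambda_{i,i+1}=1-p_i$, and let $Y_n$ be the parity of $X_n$. The choice $p_i\equiv1/2$ is the counterexample in [5, 11]. The condition of [5] fails for every choice of $p$.

After one letter, an obstruction becomes $(\delta_1,\delta_3)$ or $(\delta_2,\delta_4)$, up to order, and a further letter turns each of these pairs into the other. Neither pair merges. Hence the filter is unstable exactly when $p_1=p_3$ and $p_2=p_4$. By Theorem 1.2(ii), for almost every $p$ no state sensor at all can destabilize this signal.

Although the exceptional signals are rare, they are hard to recognize. Unless $\mathrm P=\mathrm{NP}$, the question in [5] has no answer that is both exact and checkable in polynomial time.

THEOREM 1.3. *It is NP-hard to decide whether a given rational primitive stochastic matrix has an unstable filter for some sensor. The same is true for state sensors.*

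The proofs rest on the following ideas.

A conditional variance decreases along the filter, and it can stop decreasing only at an obstruction. The monotonicity is familiar from [7, 14]. A search for obstructions would have to run over pairs of supports. But one state on which no cancellation can occur already certifies instability, and this leads to the linear programs (1.2). Chen and Kiefer [4] used pair reachability and a linear program attached to one state in a similar way, to decide whether two hidden Markov laws are singular. Kiefer and Ryzhikov [13] used mergeable states and linear algebra to compute the minimal rank in a monoid of zero–one matrices.

For Theorem 1.2(i) we show that, generically, $\Lambda$ is nilpotent on $\mathcal N$. We then let $\Lambda$ degenerate to a deterministic map. Part (iii) uses a different fact: an unstable filter forces a polynomial relation on $\Lambda$. For sensors that drive a deterministic automaton, such a relation is given by Friedman's theorem on the road coloring problem [10].

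## 2. Three estimates for the filter.

We abbreviate

$$\int_nF(W):=\int F\big(M(y_1)\cdots M(y_n)\big)\,\theta(dy_1)\cdots\theta(dy_n).$$

Thus $\int_nW=\Lambda^n$, and $\nu W\mathbf 1$ is the density of $(Y_1,\dots,Y_n)$ under $P^\nu$. If $F\ge0$ is continuous, then $\int_nF=0$ if and only if $F$ vanishes on all words of length $n$. The space $\mathcal N$ is invariant under right multiplication by words, and hence by $\Lambda$.

### 2.1. *Unobservable directions.*

LEMMA 2.1. *If the filter is stable, then $\int_n\|xW\|\to0$ for every $x\in\mathcal N$.*

PROOF. Since $x\mathbf 1=0$, we may assume that $x=\nu-\nu'$ with probability vectors $\nu,\nu'$. Put $\beta=(\nu+\nu')/2$. Then $\nu W\mathbf 1=\beta W\mathbf 1$ for all words, so

$$E^\nu\|\pi_n^\nu-\pi_n^\beta\|=\int_n\|\nu W-\beta W\|=\frac12\int_n\|xW\|.\qquad\square$$

### 2.2. *Decay of the conditional variance.*

LEMMA 2.2. *If there is no obstruction, the filter is stable.*

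PROOF. For row vectors $0\le\rho\le\kappa$, put $\varphi_j=\rho_j/\kappa_j$ and $\bar\varphi=\rho\mathbf 1/\kappa\mathbf 1$, with $0/0=0$. Define

$$\Delta(\rho,\kappa)=\sum_j\kappa_j(\varphi_j-\bar\varphi)^2,\qquad \Delta_n(\rho,\kappa)=\int_n\Delta(\rho W,\kappa W).$$

The function $\Delta$ is continuous and positively homogeneous, and $\Delta\le\kappa\mathbf 1$. By dominated convergence, $\Delta_n$ is continuous as well.

Let $\varphi'_j$ and $\bar\varphi'$ be the ratios associated with $(\rho W,\kappa W)$. Decompose the second moment of $\varphi_i-\bar\varphi$ under the weights $\kappa_iW_{ij}$ and integrate. This gives

$$\Delta-\Delta_n=\int_n\Big[\sum_{i,j}\kappa_iW_{ij}(\varphi_i-\varphi'_j)^2+(\kappa W\mathbf 1)(\bar\varphi'-\bar\varphi)^2\Big].\tag{2.1}$$

Hence $\Delta_n\le\Delta$. Since $\Delta_{t+n}(\rho,\kappa)=\int_t\Delta_n(\rho W,\kappa W)$, the sequence $\Delta_n$ is nonincreasing.

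Suppose that $\Delta_n=\Delta>0$ for all $n$ at some point $(\rho,\kappa)$. The integrand in (2.1) is continuous in $W$, so it vanishes on every word. Its first term shows that $\varphi_i=\varphi_{i'}$ whenever $i\sim i'$ and $\kappa_i\kappa_{i'}>0$. Its second term shows that $x=\rho-\bar\varphi\kappa$ belongs to $\mathcal N$. Since $x_j=\kappa_j(\varphi_j-\bar\varphi)$ and $x\ne0$, the normalized positive and negative parts of $x$ form an obstruction. This is excluded.

Fix $\eta>0$. The compact set $\{\kappa\mathbf 1=1,\ \Delta\ge\eta\}$ is therefore covered by the increasing open sets $\{\Delta_n<\Delta\}$. So there are $n$ and $\delta>0$ with $\Delta-\Delta_n\ge\delta$ on that set. By homogeneity,

$$\Delta\le\eta\,\kappa\mathbf 1+\delta^{-1}(\Delta-\Delta_n)$$

everywhere. Evaluate this at $(\rho W,\kappa W)$ and integrate over words of length $t$:

$$\Delta_t\le\eta\,\kappa\mathbf 1+\delta^{-1}(\Delta_t-\Delta_{t+n}).$$

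As $\Delta_t$ converges and $\eta$ is arbitrary, $\Delta_t\to0$.

Finally, take $\kappa=\beta$ and $\rho=\varepsilon\nu$, with $\varepsilon>0$ so small that $\rho\le\kappa$. By the Cauchy–Schwarz inequality,

$$\varepsilon E^\nu\|\pi_t^\nu-\pi_t^\beta\|=\int_t\sum_j(\kappa W)_j|\varphi'_j-\bar\varphi'|\le\Delta_t^{1/2}\to0.\qquad\square$$

### 2.3. *From convergence to a rate.*

LEMMA 2.3. *A stable filter satisfies statement* (d) *of Theorem 1.1.*

PROOF. Assume $k\ge2$, and let $e_i$ be the coordinate row vectors. Put

$$[p,q]=\sum_{j<l}|p_jq_l-p_lq_j|,\qquad \omega(W)=\max_{i<j}\,[e_iW,e_jW].$$

The Cauchy–Binet formula gives $[pW,qW]\le[p,q]\,\omega(W)$. Thus $a_n=\int_n\omega(W)^{1/2}$ is submultiplicative. For probability vectors we have $[p,q]\le1$ and $[p,q]\le\|p-q\|\le2[p,q]$.

Let $\beta$ be uniform. Put $s_i=e_iW\mathbf 1$, and let $p^i$ and $p$ be the normalizations of $e_iW$ and $\beta W$. Then

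$$[e_iW,e_jW]^{1/2}\le s_j^{1/2}\big(s_i\|p^i-p\|\big)^{1/2}+s_i^{1/2}\big(s_j\|p^j-p\|\big)^{1/2}.$$

By the Cauchy–Schwarz inequality and (1.1), the integral of the right-hand side tends to zero. Hence $a_n\to0$, and submultiplicativity gives $a_n\le Ce^{-cn}$ for some $C,c>0$.

For any priors with $\nu\le C'\beta$,

$$E^\nu\|\pi_n^\nu-\pi_n^\beta\|^{1/2}\le\int_n\Big(\frac{2\,\nu W\mathbf 1}{\beta W\mathbf 1}\,\omega(W)\Big)^{1/2}\le(2C')^{1/2}a_n.$$

Markov's inequality and the Borel–Cantelli lemma finish the proof. $\square$

## 3. Matrices of minimal rank.

In this section $\Lambda$ is irreducible, with invariant law $m$. So for all $i,j$ there is a word with $W_{ij}>0$. Let $\mathcal S$ be the closure of the set of nonnegative multiples of words. It is a semigroup. Let $d$ be the least rank of its nonzero elements.

### 3.1. *Structure.*

The first part of the next proof is a standard argument on groups of nonnegative matrices (compare [9]). The last assertion of the lemma is the criterion of [6, 15].

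LEMMA 3.1. *There are nonnegative row vectors $v^1,\dots,v^d$ and column vectors $u^1,\dots,u^d$, with $v^au^b=\delta_{ab}$ and $Q:=\sum_au^av^a\in\mathcal S$, such that for every $B\in\mathcal S$:*

(i) *the $d\times d$ matrix $(v^aBu^b)$ is a nonnegative multiple of a permutation matrix;*

(ii) *the vectors $v^aB$ have disjoint supports, and $v^aB\mathbf 1$ does not depend on $a$;*

(iii) *the vectors $Bu^b$ have disjoint supports, and $mBu^b$ does not depend on $b$.*

*The filter is stable if and only if $d=1$.*

PROOF. Take $S\in\mathcal S$ of rank $d$. After multiplying by a word, we may assume that $S$ has a positive diagonal entry, so that $S^2\neq0$. Let $V$ be the row space of $S$. Let $\mathcal H$ be the closure of the set of maps $v\mapsto vBS$ of $V$, where $B\in\mathcal S$. This is a cone, closed under composition.

For $H\in\mathcal H$, the matrix $SH$ obtained by applying $H$ to the rows of $S$ lies in $\mathcal S$. It therefore has rank $0$ or $d$, so $H$ is zero or invertible. By compactness, $|\det H|\ge c\|H\|^d$ on $\mathcal H$ for some $c>0$. Hence $\mathcal G=\{H\in\mathcal H:|\det H|=1\}$ is a compact semigroup of invertible maps, and so a compact group. It preserves the cone $K$ of nonnegative vectors in $V$.

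The restriction of $S$ to $V$ is $rH_0$, with $r>0$ and $H_0\in\mathcal G$. Along a subsequence, $H_0^n$ tends to the identity. Along it, $r^{-n}S^n$ tends to a nonnegative projection $Q\in\mathcal S$ onto $V$.

Any $v,v'\in V$ have the least upper bound $\max(v,v')Q$ in the order given by $K$. So $V$ is a finite-dimensional vector lattice with a closed cone, and $K$ is generated by a basis $v^1,\dots,v^d$. The group $\mathcal G$ permutes the corresponding rays. By averaging, it fixes an interior point of $K$. Scale the $v^a$ so that this point is $\sum_av^a$. Then $\mathcal G$ permutes the vectors $v^a$ themselves.

Write $Q=\sum_au^av^a$. The rows of $Q$ lie in $K$, so $u^a\ge0$. Also $v^aQ=v^a$, so $v^au^b=\delta_{ab}$. For $B\in\mathcal S$, the map $v\mapsto vBQ$ belongs to $\mathcal H$. This proves (i).

Suppose that $v^aB$ and $v^{a'}B$ both charge $j$, with $a\ne a'$. Choose a word with $(Wu^1)_j>0$. Then $BW$ violates (i). So the supports in (ii) are disjoint.

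Next, integrating (i) shows that $\sum_bv^aB\Lambda^nu^b$ does not depend on $a$. Its Cesàro limit in $n$ is $(v^aB\mathbf 1)\sum_bmu^b$. This proves (ii). The proof of (iii) is the same with rows and columns exchanged.

If $d\ge2$, then by (ii) the normalizations of $v^1$ and $v^2$ form an obstruction. Conversely, let $(\mu,\mu')$ be an obstruction. For every $B\in\mathcal S$, the vectors $\mu B$ and $\mu'B$ have equal masses and disjoint supports, since both conditions are closed. If $S\in\mathcal S$ had rank one, we could choose a word with $\mu WS\ne0$, and then $\mu WS=\mu'WS$. This is impossible, so $d\ge2$.

It remains to note that stability is equivalent to the absence of obstructions. One direction is Lemma 2.2. The other follows from Lemma 2.1, because an obstruction has

$$\int_n\|(\mu-\mu')W\|=2\qquad\text{for all }n.\tag{3.1}$$

$\square$

### 3.2. *A linear program for $d$.*

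Write $j\approx i$ if $W_{li}W_{lj}>0$ for some word $W$ and some state $l$.

LEMMA 3.2. *Fix a state $i$ and a real number $t$. Consider the following conditions on column vectors $f,g$:*

$$g\in\mathcal O,\quad g\ge0,\quad g_i=1,\quad f_j=g_j\ \ (j\approx i),\quad f_j=0\ \ (j\not\sim i),$$
$$mW(tf-g)=0\quad\text{for all words }W.$$

*They have a solution if and only if $t=d$.*

PROOF. Choose $B\in\mathcal S$ with $(Bu^1)_i=1$, and put $f=Bu^1$ and $g=\sum_bBu^b$. By Lemma 3.1(ii), $g$ is a multiple of $BQ\mathbf 1$, so $g\in\mathcal O$. By Lemma 3.1(iii), $g_i=1$ and $mW(df-g)=0$.

The vector $f$ is proportional to a column of $BQ$, which is a limit of multiples of words. So every state in its support merges with $i$. If $j\approx i$ through the word $W$, then $(Bu^b)_j=0$ for $b\ne1$, since otherwise $WBu^1$ and $WBu^b$ would overlap. Thus $(f,g)$ is a solution for $t=d$.

Conversely, let $(f,g)$ be a solution. Choose $B$ such that $\mu^1=v^1B$ charges $i$, and put $\mu^a=v^aB$. The sum $\sum_a\mu^a$ is a multiple of $mQB$, so it annihilates $tf-g$.

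For $a\neq1$, no state charged by $\mu^a$ merges with $i$, so $\mu^af=0$. The vector $\mu^1$ is proportional to a row of $QB$, so all states it charges satisfy $j\approx i$. Hence $\mu^1f=\mu^1g>0$. Finally, $\mu^ag=\mu^1g$ for all $a$, by Lemma 3.1(ii) and because $g\in\mathcal O$. Therefore $t\,\mu^1g=d\,\mu^1g$, and $t=d$. $\square$

## 4. Generic transition matrices.

We use three standard facts about semialgebraic sets [3]:

- such a set of positive measure has nonempty interior;
- a semialgebraic family of nonempty sets has a semialgebraic selection;
- a semialgebraic map on an open set is $C^1$ on a dense open subset.

### 4.1. *Eigenvectors are visible.*

The next lemma is in the spirit of structural controllability [16]. Here the row sums are constrained and the vector $b$ is prescribed.

LEMMA 4.1. *Let $G$ be primitive and let $b$ be a nonconstant real column vector. For almost every $\Lambda\in\mathcal T_G$, no left eigenvector $\ell$ with nonzero eigenvalue satisfies $\ell\mathbf 1=\ell b=0$.*

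PROOF. *Step 1: generically, the nonzero eigenvalues are simple and their eigenvectors have no zero entries.* Let $Z$ have independent indeterminates on $G$ and zeros elsewhere. The monomials of $\det(I-Z)$ correspond to families of vertex-disjoint cycles of $G$.

We claim that this polynomial is irreducible. It has degree one in each variable, so a factorization would divide the edges into two classes, each factor involving only one class. A simple cycle contains no smaller family of cycles, so each simple cycle would lie in one class. Two cycles from different classes could not share a vertex, since the product of their monomials would then occur in $\det(I-Z)$. As $G$ is strongly connected, one class is empty.

Consequently $\det(zI-Z)=z^{k-k'}P(z,Z)$, where $P$ is irreducible and monic of degree $k'$ in $z$, and $P(0,Z)\not\equiv0$. Consider $\partial_zP$ and the diagonal entries of the adjugate of $zI-Z$. When the entries of $Z$ on $G$ are positive, none of these polynomials vanishes at the Perron root. So none is divisible by $P$, and their resultants with $P$ are nonzero polynomials in $Z$.

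Hence almost every such $Z$ has $k'$ nonzero eigenvalues, all simple, whose left and right eigenvectors have no zero entries. This property is invariant under scaling and under diagonal similarity. By the Perron–Frobenius theorem, the matrices $Z$ with positive entries on $G$ are smoothly parametrized as $rD\Lambda D^{-1}$, where $r>0$, $D$ is positive diagonal with $D_{11}=1$, and $\Lambda\in\mathcal T_G$. By Fubini's theorem, the property holds for almost every $\Lambda\in\mathcal T_G$.

*Step 2: variation of a row.* The set where the lemma fails is semialgebraic. If it has positive measure, it contains a connected open set on which the conclusion of Step 1 holds and the nonzero eigenvalues and their eigenvectors are analytic. Then one branch $(z,\ell)$, with $z\notin\{0,1\}$, satisfies $\ell b\equiv0$ on this set.

Let $w$ be the right eigenvector for $z$. As $z$ is simple and $\ell b=0$, there is a vector $h$ with

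$$(zI-\Lambda)h=b,\qquad \ell h=0.$$

Differentiate $\ell(zI-\Lambda)=0$ in a direction $\dot\Lambda$, and multiply the result by $h$ and by $w$. We get

$$\ell\dot\Lambda h=\dot\ell b=0,\qquad \ell\dot\Lambda w=\dot z\,\ell w.\tag{4.1}$$

We may take for $\dot\Lambda$ the transfer of mass from one edge $(i,j')$ to another edge $(i,j)$. Since $\ell_i\ne0$, the first identity says that $h$ is constant on the successors of each state. Therefore

$$h_j=(\Lambda h)_i=zh_i-b_i\qquad\text{for all }(i,j)\in G.\tag{4.2}$$

If $z$ were constant on the open set, the second identity in (4.1) would likewise give $w_j=zw_i$ on all edges. Closed walks of two consecutive lengths would then force $z=1$. So $z$ takes infinitely many values.

Take two closed walks $(i_t)$ and $(i'_t)$ of the same length $n$, from the same state. By (4.2),

$$\sum_{t=0}^{n-1}z^{n-1-t}(b_{i_t}-b_{i'_t})=0$$

for infinitely many $z$. So $b_{i_t}=b_{i'_t}$ for all $t$. By primitivity, the walks can be chosen to visit any two given states at the same time. Thus $b$ is constant, a contradiction. $\square$

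### 4.2. *A relation that cannot persist.*

LEMMA 4.2. *Fix a real diagonal matrix $D$. For almost every stochastic matrix $\Lambda$ there are no real vectors $v,u$ such that*

$$vD\Lambda^nu=v\Lambda^nDu=0\quad(n\ge0),\qquad uvD\ne Duv.\tag{4.3}$$

PROOF. It is enough to impose (4.3) for $n<k$, so the exceptional set is semialgebraic. Suppose it has positive measure. It then contains an open set of positive stochastic matrices with simple spectrum on which a solution $(v,u)$ is a $C^1$ function of $\Lambda$.

Let $U(\Lambda)$ and $U'(\Lambda)$ be the complex spans of the vectors $\Lambda^nu$ and $\Lambda^nDu$, respectively. Each is a sum of eigenspaces. After shrinking the open set, we may assume that each corresponds to a fixed set of eigenvalue branches.

Fix $\Lambda$ in this open set, with its solution $(v,u)$. Take any real matrix $A$ with $A\mathbf 1=0$. For small $s$, the matrix $\Lambda_s=e^{sA}\Lambda e^{-sA}$ is stochastic and stays in the open set. It has the same eigenvalues as $\Lambda$, so

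$$U(\Lambda_s)=e^{sA}U(\Lambda),\qquad U'(\Lambda_s)=e^{sA}U'(\Lambda).$$

By (4.3), $vD$ annihilates $U(\Lambda)$ and $v$ annihilates $U'(\Lambda)$. Hence

$$vDe^{-sA}u(\Lambda_s)=0,\qquad ve^{-sA}Du(\Lambda_s)=0.$$

Differentiate both identities at $s=0$ and subtract. The derivative of $u$ cancels, leaving

$$v(DA-AD)u=0.$$

This also holds trivially for diagonal $A$. Every matrix is the sum of a diagonal matrix and one with zero row sums, so it holds for all $A$. Thus $uvD=Duv$, a contradiction. $\square$

## 5. Proofs of the main results.

### 5.1. *Proof of Theorem 1.1.*

Lemma 2.2 gives (b)$\Rightarrow$(a), Lemma 2.3 gives (a)$\Rightarrow$(d), and bounded convergence gives (d)$\Rightarrow$(a).

To prove (c)$\Rightarrow$(b), suppose that $(\mu,\mu')$ is an obstruction. Apply (1.2) at a state charged by $\mu$. Then $\mu f>0=\mu'f$, which contradicts $\mu-\mu'\in\mathcal N$.

To prove (a)$\Rightarrow$(c), suppose that (1.2) has no solution in $\mathcal O$ for some $i$. By Farkas' lemma there is $x\in\mathcal N$ with

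$$x_i>0,\qquad x_j\ge0\ \text{ for all }j\sim i.$$

Let $W$ be a word and let $W_{il}>0$. Every $j$ with $W_{jl}>0$ merges with $i$, so $(xW)_l\ge x_iW_{il}$. Summing over these $l$ and integrating gives

$$\int_n\|xW\|\ge x_i\int_n(W\mathbf 1)_i=x_i.$$

By Lemma 2.1 the filter is unstable.

Now let the alphabet be finite and the data rational. Draw an edge $(i,j)\to(i',j')$ whenever $M(y)_{ii'}M(y)_{jj'}>0$ for some $y$. Then $i\sim j$ if and only if the diagonal can be reached from $(i,j)$. The relation $\approx$ is computed on the reversed graph.

To find $\mathcal O$, start from $\mathbf 1$ and repeatedly add products $M(y)f$ that increase the span. This yields a basis of vectors $W\mathbf 1$, with words shorter than $k$, whose entries have polynomial bit length. A basis for the span of the rows $mW$ is found in the same way.

Condition (c) is now a list of $k$ linear feasibility problems of polynomial size. So is the test in Lemma 3.2 for $t=1,\dots,k$. All of them can be solved in polynomial time [17]. $\square$

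### 5.2. *Proof of Theorem 1.2.*

For a state sensor, let $\mathcal L$ be the span of the vectors

$$\Big(\int_C\gamma(j,y)\,\theta(dy)\Big)_{j\in\mathbb S},$$

where $C$ runs over measurable sets. The letters span the space of matrices $\Lambda\operatorname{diag}(b)$, $b\in\mathcal L$.

If $\mathcal L$ consists of constants, the words are multiples of powers of $\Lambda$. By primitivity all states merge, and the filter is stable. So in (i) and (ii) we may assume that $\mathcal L$ contains a nonconstant vector $b$.

*Part* (i). We first show that stability has the same truth value for almost all $\Lambda\in\mathcal T_G$. The relation $\sim$ does not depend on $\Lambda\in\mathcal T_G$. Call two sets $I,J\subseteq\mathbb S$ *separated* if no state of $I$ merges with a state of $J$. We claim that the filter is unstable if and only if, for some separated sets $I,J$,

$$\text{there is }x\in\mathcal N\text{ supported on }I\cup J\text{ with }\sum_{i\in I}x_i\ne0.\tag{5.1}$$

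An obstruction gives such an $x$. Conversely, let $x_I$ and $x_J$ be the two parts of $x$. The vectors $x_IW$ and $x_JW$ have disjoint supports, so

$$\int_n\|xW\|\ge\int_n\|x_IW\|\ge|x_I\mathbf 1|>0,$$

and Lemma 2.1 applies. No sign condition on $x$ is needed here.

Condition (5.1) says that the indicator of $I$, restricted to $I\cup J$, is not the restriction of an element of $\mathcal O$. The space $\mathcal O$ is spanned by the vectors

$$\Lambda\operatorname{diag}(b_1)\cdots\Lambda\operatorname{diag}(b_n)\mathbf 1,\qquad n<k,$$

with the $b_t$ taken from a fixed basis of $\mathcal L$. Thus (5.1) compares the ranks of two matrices whose entries are polynomials in $\Lambda$. These ranks are constant outside a proper algebraic subset. There are finitely many pairs $I,J$. So either almost every $\Lambda$ is stable, or almost every $\Lambda$ is unstable.

Next, let $\ell$ be an eigenvector of $\Lambda$ in the complexification of $\mathcal N$, with eigenvalue $z\ne0$. Then $\ell\mathbf 1=0$ and

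$$z\,\ell b=\ell\Lambda\operatorname{diag}(b)\mathbf 1=0.$$

By Lemma 4.1, almost every $\Lambda$ has no such eigenvector. Hence

$$x\Lambda^k=0\qquad\text{for all }x\in\mathcal N.\tag{5.2}$$

Suppose that almost every $\Lambda$ is unstable. Choose one outgoing edge of $G$ at each state, and let $R$ be the resulting zero–one stochastic matrix. There are unstable matrices $\Lambda_t\in\mathcal T_G$ that satisfy (5.2) and converge to $R$. Let $x_t$ be the difference of the two members of an obstruction for $\Lambda_t$. Passing to a subsequence, we may assume that $x_t\to x$.

Let $W_t$ and $W_R$ be the products formed from the same observations $y_1,\dots,y_k$, with transition matrices $\Lambda_t$ and $R$. By (3.1) and (5.2),

$$\int_k\|x_tW_t\|=2,\qquad x_tW_t\Lambda_t^k=0\quad\text{a.e.}$$

By dominated convergence,

$$\int_k\|xW_R\|=2,\qquad xW_RR^k=0\quad\text{a.e.}$$

But after $k$ steps every trajectory of the map $R$ lies on a cycle. So $xW_R$ is supported on the cycles, where $R$ acts as a permutation. It follows that $xW_R=0$ a.e., a contradiction.

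*Part* (ii). The polynomial $\det\Lambda$ is nonzero near a permutation matrix supported on $G$. So almost every $\Lambda\in\mathcal T_G$ is invertible. Fix an invertible $\Lambda$ for which the conclusion of Lemma 4.1 holds for the indicators of all nonempty proper subsets of $\mathbb S$. This choice does not involve the sensor.

Since $\mathcal N\Lambda=\mathcal N$ and $\mathcal N\Lambda\operatorname{diag}(b)\subseteq\mathcal N$, the space $\mathcal N$ is invariant under $\operatorname{diag}(b)$. It is then invariant under all polynomials in $\operatorname{diag}(b)$, and in particular under $\operatorname{diag}(\mathbf 1_I)$ for a level set $I$ of $b$.

If $\mathcal N\ne0$, its complexification contains an eigenvector $\ell$ of $\Lambda$ with nonzero eigenvalue and $\ell\mathbf 1=\ell\mathbf 1_I=0$. This was excluded. Hence $\mathcal N=0$, and there is no obstruction.

*Part* (iii). Let $\Lambda$ be positive, and suppose that some sensor makes the filter unstable. Apply Lemma 3.1, in which $d\ge2$. Put $v=\sum_av^a$ and $u=\sum_bu^b$. Let $I$ be the union of the supports of $v^1$ and $u^1$. By disjointness of supports and the relations $v^au^b=\delta_{ab}$, the set $I$ avoids the supports of all the other $v^a$ and $u^b$.

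Let $D$ be diagonal, with entries $d-1$ on $I$ and $-1$ off $I$. Then

$$vD=dv^1-v,\qquad Du=du^1-u.$$

The matrix $(v^a\Lambda^nu^b)$ is an integral of multiples of permutation matrices, so all its row and column sums are equal. This gives $vD\Lambda^nu=v\Lambda^nDu=0$ for all $n$.

For $i$ in the support of $u^1$ and $j$ in the support of $v^2$,

$$(uvD-Duv)_{ij}=-d\,u_iv_j\ne0.$$

Thus (4.3) holds. There are only finitely many possible matrices $D$, so Lemma 4.2 completes the proof. $\square$

### 5.3. *Proof of Theorem 1.3.*

We reduce from PARTITION [12]: given positive rationals $p_1,\dots,p_r$ with sum $1$, is there a subfamily with sum $1/2$? Take $\mathbb S=\{+,-,1,\dots,r\}$ and

$$\lambda_{++}=\lambda_{+-}=\tfrac14,\qquad\lambda_{+j}=\tfrac12p_j\quad(1\le j\le r),\qquad\lambda_{i+}=\lambda_{i-}=\tfrac12\quad(i\ne+).$$

All other entries are zero. This matrix is primitive.

*A partition gives instability.* Suppose that $\sum_{j\in I}p_j=1/2$. Divide $\mathbb S$ into $I\cup\{+\}$ and its complement. From any state, the chain enters each side with probability $1/2$. Let $Y_n$ record whether it changes sides at time $n$. The observations are independent fair bits under every prior, and states on different sides never merge. So $(\delta_+,\delta_-)$ is an obstruction.

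*Instability gives a partition.* Suppose that some sensor makes the filter unstable, and apply Lemma 3.1. Call a nonzero tuple $(v^aB)_a$ a *configuration*, and a nonzero tuple $(Bu^b)_b$ a *test*. Every state is charged by some configuration and by some test. The products of the members of a configuration with the members of a test form a multiple of a permutation matrix.

Take a configuration $(\mu^1,\dots,\mu^d)$ with members of mass one, labelled so that $\mu^1$ charges $+$. The other members do not charge $+$. Hence every letter maps them to vectors supported on $\{+,-\}$. Apply a letter $M$ with $M_{++}>0$. The first member of the new configuration charges $+$, and the remaining members are nonzero, disjoint and supported on $\{-\}$. So $d=2$.

Say that $j$ is *opposed* to $h\in\{+,-\}$ if, in some configuration, one member charges $j$ and the other is supported on $\{h\}$. If $j$ is opposed to $h$, then any test that charges $j$ must charge $h$ with its other member.

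We have just seen that $+$ is opposed to $-$. A letter with $M_{+-}>0$ shows that $-$ is opposed to $+$. So any test that charges one of $+,-$ charges both, with different members. This has two consequences:

- no member of a configuration charges both $+$ and $-$;
- no state is opposed to both $+$ and $-$.

Let $J$ be the set of states opposed to $+$. It contains $-$ and does not contain $+$. For any letter $M$, the vector $\mu^2M$ is zero or is supported on a single state $h\in\{+,-\}$. If $h=+$, then $\mu^1M$ is supported on $J$. If $h=-$, then $\mu^1M$ vanishes on $J$. The two vectors have equal masses, so in all cases

$$\mu^1M\mathbf 1_J=(\mu^2M)_+.$$

Integration gives $\mu^1\Lambda\mathbf 1_J=(\mu^2\Lambda)_+=1/2$. Every row of $\Lambda$ other than the row $+$ gives mass $1/2$ to $J$, and $\mu^1$ charges $+$. So the row $+$ also gives mass $1/2$ to $J$. This says that the $p_j$ with $j\in J\cap\{1,\dots,r\}$ sum to $1/2$.

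*State sensors.* Pass to the primitive chain $(X_{n-1},X_n)$ on the edges of the pattern. Its state sensors are exactly the sensors of $X$. The law of the observations depends on a prior over edges only through the law of their end points. Two edges merge if and only if their end points merge, since paths that have met can take the next edge together. Thus the edge model has an obstruction if and only if the original model has one. $\square$

## 6. Discussion and one counterexample.

For a given finite model, stability depends on two objects that are easy to compute: a subspace and a reachability relation. When the model varies, instability requires an exact algebraic coincidence. Positivity conditions such as those of [1, 5, 8] exclude this coincidence, but Theorem 1.2 shows that it almost never occurs anyway.

Primitivity cannot be dropped from Theorem 1.2, since a periodic chain with constant observations never forgets its phase. Example 1.1 shows that the exceptional set can be nonempty.

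Our results are confined to finite signals, and the constant $c$ in Theorem 1.1(d) is not explicit. One case of the generic problem also remains open. If a primitive pattern contains no permutation, we do not know whether the null set in Theorem 1.2(i) can be chosen independently of the state sensor.

It is tempting to simplify (1.2) by asking only that every two distinct states either merge or produce different observation laws. This condition is necessary. The following example shows that it is not sufficient.

EXAMPLE 6.1. Let the states be the pairs $(s,\xi)\in\{0,1\}\times\{-1,1\}$, and let all transition probabilities equal $1/4$. On a transition from $(s,\xi)$ to $(s',\xi')$ we observe $s+s'\bmod2$. We also observe a bit which equals one with probability $1/2+\xi\alpha_s$, where $\alpha_0=1/4$ and $\alpha_1=1/8$.

The four states give four different laws to the first observation, so any two of them can be told apart in law. However, states with different values of $s$ never merge. Moreover, the uniform distributions on $\{s=0\}$ and on $\{s=1\}$ both make the observations a sequence of independent pairs of independent fair bits. These two distributions form an obstruction, and the filter is unstable.
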